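\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BC}{\mathbb C}
\newcommand{\BP}{\mathbb P}
\newcommand{\hS}{\widehat\Sigma}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\perm}{perm}

\begin{document}
\title{On Waring rank, singular points and relations among powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Landsberg and Teitler bounded the Waring rank of a homogeneous polynomial from
below in terms of the singularities of its zero set. We give a short proof of
their theorem, based on the observation that a singular point of a sum of powers
of linear forms produces a linear relation among lower powers of the same forms.
The proof needs only the binomial theorem, rank--nullity and the definition of
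dimension. It also leads to a stronger bound, in which two singular loci
contribute.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $W=\BC^n$ be the space of linear forms in $n\geq 1$ variables, so that an
element $\phi$ of $S^dW$ is a homogeneous polynomial of degree $d$ on $W^*$. Its
\emph{Waring rank} $R(\phi)$ is the length of a shortest expression
\begin{equation}\label{decomp}
  \phi=\eta_1^d+\cdots+\eta_r^d,\qquad \eta_i\in W .
\end{equation}
Applying differential operators of order $d-s$ to $\phi$ gives a linear map
$\phi_{s,d-s}\colon S^{d-s}W^*\to S^sW$, the \emph{catalecticant} or
\emph{symmetric flattening}. The inequality $R(\phi)\geq\rank\phi_{s,d-s}$ goes
back to Sylvester.

Landsberg and Teitler discovered that singular points force the rank above this
value. Let $\Sigma_s=\Sigma_s(\phi)\subset\BP W^*$ be the common zero set of the
partial derivatives of $\phi$ of order at most $s$, and put $\dim\emptyset=-1$.
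Write $\langle\phi\rangle$ for the smallest subspace $U\subseteq W$ with
$\phi\in S^dU$.

\begin{theorem}[Landsberg--Teitler, {\cite[Theorem 1.3]{LT}}]\label{main}
If $\phi\in S^dW$ and $\langle\phi\rangle=W$, then for $1\leq s\leq d$,
\[
  R(\phi)\geq\rank\phi_{s,d-s}+\dim\Sigma_s+1 .
\]
\end{theorem}

The proof in \cite[\S6]{LT}, which is reviewed and generalized in
\cite[\S3]{T}, introduces the linear system $L$ of hypersurfaces of degree $d-s$
through the points $[\eta_i]$. One shows that $L$ lies in the kernel of the
catalecticant, that this kernel meets a Veronese variety in a copy of
$\Sigma_s$, and that $L$ misses the Veronese variety. One then applies the
projective intersection theorem inside the kernel and compares codimensions.

Our purpose is to give a proof that requires none of these steps. We count the
linear relations among $\eta_1^s,\dots,\eta_r^s$. They form a space of dimension
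at most $r-\rank\phi_{s,d-s}$, and expanding \eqref{decomp} around any point of
$\Sigma_s$ exhibits one of them.

This count estimates a different quantity from the one estimated in \cite{LT},
and the two estimates can be added. The result, which we have not seen stated
elsewhere, is:

\begin{theorem}\label{twosided}
If $\phi\in S^dW$ and $\langle\phi\rangle=W$, then for $1\leq s\leq d-1$,
\[
  R(\phi)\geq\rank\phi_{s,d-s}+(\dim\Sigma_s+1)+(\dim\Sigma_{d-s}+1) .
\]
\end{theorem}

When $d=2s$, this doubles the contribution of the singularities in
Theorem~\ref{main}.

\begin{remark}
The closest precedents we know for our argument concern $s=1$. For $r=n$ there
are no relations, and the argument reduces to the smoothness of the Fermat
hypersurface, a case checked directly in \cite[\S6]{LT}. For $r=n+1$, Dimca and
Sticlaru \cite{DS} view $\{\phi=0\}$ as a hyperplane section of the Fermat
hypersurface and study its singular points through the Gauss map of the latter.
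This is the map \eqref{powermap} below with $s=1$.
\end{remark}

\subsection{Overview}
Notation is fixed in \S\ref{defs}. Theorem~\ref{main} is proved in
\S\ref{mainproof}, and nothing after that is needed for it. We prove
Theorem~\ref{twosided} in \S\ref{variant}, and in \S\ref{examples} we apply it to
some examples from \cite{LT}.

\section{Definitions and standard facts}\label{defs}

The dimension of an irreducible affine variety $Y$ is the transcendence degree
over $\BC$ of its function field $\BC(Y)$. The dimension of an algebraic set is
the largest dimension of a component. For $s<d$ let $\hS_s\subset W^*$ be the
affine cone over $\Sigma_s$, origin included. Then $\dim\hS_s=\dim\Sigma_s+1$,
whether or not $\Sigma_s$ is empty.

Given an expression \eqref{decomp}, let $E_s\subseteq S^sW$ be the span of
$\eta_1^s,\dots,\eta_r^s$, and let $D_s$ be the span of the partial derivatives
of $\phi$ of order $d-s$. A derivative of order $d-s$ of $\eta_i^d$ is a multiple
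of $\eta_i^s$, so
\begin{equation}\label{classical}
  D_s\subseteq E_s,\qquad \rank\phi_{s,d-s}=\dim D_s\leq\dim E_s\leq r .
\end{equation}

\section{Proof of Theorem \ref{main} and a variant}

\subsection{Singular points give relations}\label{mainproof}

\begin{lemma}\label{roots}
Let $\eta_1,\dots,\eta_r$ span $W$, let $e\geq1$, and let $Y\subseteq W^*$ be a
nonempty algebraic set. If the restrictions of $\eta_1^e,\dots,\eta_r^e$ to $Y$
span a vector space of dimension at most $k$, then $\dim Y\leq k$.
\end{lemma}

\begin{proof}
We may assume $Y$ is irreducible. The $\eta_i^e$ generate a subfield of $\BC(Y)$
of transcendence degree at most $k$. The $\eta_i$ are algebraic over this
subfield, and they generate $\BC(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $s=d$ we have $\Sigma_d=\emptyset$ and the claim is just $R(\phi)\geq1$, so
let $s<d$. Take an expression \eqref{decomp} with $r=R(\phi)$. The $\eta_i$ span
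$W$ because $\langle\phi\rangle=W$. The space of relations
\[
  K=\{c\in\BC^r\mid c_1\eta_1^s+\cdots+c_r\eta_r^s=0\}
\]
has dimension $r-\dim E_s$.

For $\alpha\in W^*$, the part of
$\phi(\alpha+v)=\sum_i(\eta_i(\alpha)+\eta_i(v))^d$ of degree $s$ in $v$ is
\[
  \binom ds\sum_{i=1}^r\eta_i(\alpha)^{d-s}\,\eta_i(v)^s .
\]
If $\alpha\in\hS_s$, this Taylor term vanishes identically in $v$. In other
words, the map
\begin{equation}\label{powermap}
  \alpha\longmapsto\bigl(\eta_1(\alpha)^{d-s},\dots,\eta_r(\alpha)^{d-s}\bigr)
\end{equation}
sends $\hS_s$ into $K$. Its components, restricted to $\hS_s$, therefore span a
space of dimension at most $\dim K$. By Lemma~\ref{roots} and \eqref{classical},
\begin{equation}\label{outer}
  \dim\Sigma_s+1\;\leq\;\dim K\;=\;r-\dim E_s\;\leq\;r-\rank\phi_{s,d-s},
\end{equation}
as required.
\end{proof}

\subsection{A second singular locus}\label{variant}

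The last inequality in \eqref{outer} discards $\dim E_s-\dim D_s$. This
difference can be bounded by the same lemma.

\begin{proof}[Proof of Theorem \ref{twosided}]
Keep the notation above. Every element of $D_s$ vanishes on $\hS_{d-s}$, so the
restrictions of the $\eta_i^s$ to $\hS_{d-s}$ span a quotient of $E_s/D_s$.
Lemma~\ref{roots} with $e=s$ gives
\begin{equation}\label{inner}
  \dim\Sigma_{d-s}+1\;\leq\;\dim E_s-\rank\phi_{s,d-s}.
\end{equation}
Add this to the inequality $\dim\Sigma_s+1\leq r-\dim E_s$ from \eqref{outer}.
\end{proof}

\begin{remark}
Inequality \eqref{inner} is due to Landsberg and Teitler. Their linear system
$L$ has codimension $\dim E_{d-s}$, and what their argument establishes is
\eqref{inner} with $s$ and $d-s$ exchanged. Thus, of the two gaps in
$\dim D_s\leq\dim E_s\leq r$, their method bounds the first and the proof in
\S\ref{mainproof} bounds the second. One could also reach \eqref{outer} from
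their inequality, by adding Sylvester's inequality for the rank of a product of
matrices in the form $\rank\phi_{s,d-s}\geq\dim E_s+\dim E_{d-s}-r$.
\end{remark}

\section{Determinants, permanents and monomials}\label{examples}

In each example below the first partial derivatives are linearly independent, so
$\langle\phi\rangle=W$.

\begin{corollary}
Let $m\geq2$ and $1\leq s\leq m-1$. The determinant and the permanent of an
$m\times m$ matrix of variables satisfy
\begin{align*}
  R(\det\nolimits_m)&\geq\binom ms^2+2m^2-(s+1)^2-(m-s+1)^2,\\
  R(\perm_m)&\geq\binom ms^2+m(m-2).
\end{align*}
\end{corollary}

\begin{proof}
We use the same data as \cite[\S9]{LT}. The determinants (respectively
permanents) of the $s\times s$ submatrices form a basis of $D_s$, so
$\dim D_s=\binom ms^2$. Let $1\leq a\leq m-1$. For the determinant, $\hS_a$
consists of the matrices of rank at most $m-a-1$, and has dimension
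$m^2-(a+1)^2$. For the permanent, $\hS_a$ contains the matrices whose first
$a+1$ columns vanish, and so has dimension at least $m(m-a-1)$. Take $a=s$ and
$a=m-s$ and apply Theorem~\ref{twosided}.
\end{proof}

For $m=4$ and $s=2$ these bounds are $50$ and $44$, where \cite{LT} obtains $43$
and $40$. The bound $R(\det_4)\geq50$ was first proved by Derksen and Teitler
\cite{DT}. For large $m$ better bounds are known by other methods \cite{DT,S}.

\begin{corollary}
$R(x_1x_2x_3x_4)\geq8$ and $R(x^2yz)\geq6$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{twosided} with $d=4$ and $s=2$. For $x_1x_2x_3x_4$, the six
products $x_ix_j$ with $i<j$ form a basis of $D_2$, and $[1:0:0:0]\in\Sigma_2$.
For $x^2yz$, a basis of $D_2$ is $x^2,xy,xz,yz$, and $[0:0:1]\in\Sigma_2$. In both
cases the rank is at least $\dim D_2+2$.
\end{proof}

Both values are the true ranks. Theorem~\ref{main} misses each of them by one,
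and in \cite[\S11]{LT} each is obtained by a separate study of the quadrics
through the points $[\eta_i]$. The ranks of all monomials have since been
determined by Carlini, Catalisano and Geramita \cite{CCG}.

\begin{thebibliography}{9}

\bibitem{CCG}
E.~Carlini, M.~V. Catalisano, and A.~V. Geramita,
\emph{The solution to the Waring problem for monomials and the sum of coprime
monomials}, J. Algebra \textbf{370} (2012), 5--14.

\bibitem{DT}
H.~Derksen and Z.~Teitler,
\emph{Lower bound for ranks of invariant forms},
J. Pure Appl. Algebra \textbf{219} (2015), 5429--5441; arXiv:1409.0061.

\bibitem{DS}
A.~Dimca and G.~Sticlaru,
\emph{Waring rank of symmetric tensors, and singularities of some projective
hypersurfaces}, arXiv:1902.01351.

\bibitem{LT}
J.~M. Landsberg and Z.~Teitler,
\emph{On the ranks and border ranks of symmetric tensors},
Found. Comput. Math. \textbf{10} (2010), 339--366; arXiv:0901.0487.

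\bibitem{S}
S.~M. Shafiei,
\emph{Apolarity for determinants and permanents of generic matrices},
J. Commut. Algebra \textbf{7} (2015), 89--123.

\bibitem{T}
Z.~Teitler,
\emph{Geometric lower bounds for generalized ranks}, arXiv:1406.5145.

\end{thebibliography}

\end{document}
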